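\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\ndim}{\operatorname{ndim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.}\ }

\title[Riemannian models of optimal dimension]{Approximate equivalence relations and Riemannian models of optimal dimension}
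\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski showed that amenable, approximately homogeneous $k$-approximate equivalence relations are modelled by Riemannian homogeneous spaces fibered over a locally finite graph. We construct such a model on every orbit of an arbitrary $k$-approximate equivalence relation, and bound its dimension.

The model is equivariant and, in a saturated structure, definable, up to a bounded error in a normal subgroup $\Rr^N$. Its components are diffeomorphic to $\Rr^n$, where
\[ 2^{n-N}\max(1,2N)\le k. \]
Given an invariant measure, $N=0$ and $n\le\log_2k$, which is optimal. In general $n\le k/2$. No logarithmic bound holds: for every odd $k$ there is a $k$-approximate subgroup all of whose models have dimension $(k-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric, reflexive relation $R$ on a set $\Om$ is a {\em $k$-approximate equivalence relation} if every $2$-ball $R^2(x)$ is covered by $k$ balls $R(y)$. The relation $\|x-y\|_\infty\le1$ on $\Rr^n$ is an example, with $k=2^n$. So is the relation $x\inv y\in\Lambda$, for a $k$-approximate subgroup $\Lambda$ of a group.

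The main theorem of Hrushovski's paper \cite[Theorem 5.5]{H} concerns ultraproducts of such relations, assumed to be amenable and approximately homogeneous. It provides a surjection $\alpha$ onto a metric space $(X,d_X)$ with the following properties, where $R_X$ is the relation $d_X\le1$.
\begin{enumerate}
\item[(H1)] The components of $X$ are uniformly separated, and $R_X$ induces a locally finite graph on the set of components.
\item[(H2)] Each component is a Riemannian homogeneous space, on which $d_X$ is invariant.
\item[(H3)] $R$ is commensurable with the pullback $\alpha^*R_X$.
\item[(H4)] For $r\le 1$, the relation $d_X\le r$ has a $\bigwedge$-definable pullback, and so does its restriction to pairs in a common component.
\end{enumerate}
The dimension of $X$ is not estimated there. Problems 5.12 and 5.13 of \cite{H} ask what remains true without amenability, and what can be said on each complete type without homogeneity. We remove both hypotheses and find how large the dimension has to be.

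\smallskip
{\bf Riemannian models.} Let a group $\G$ act on $(\Om,R)$, and let $P$ be an orbit, for instance a complete type in a saturated structure. Theorem \ref{main} models $P$ by a homogeneous space $X=G/K$ whose components are diffeomorphic to $\Rr^n$. The map $P\to X$ is equivariant up to a bounded error in a normal subgroup $A\cong\Rr^N$ of $G$, and $N$ is as small as possible. In the saturated case the map is definable modulo $A$. If there is an invariant measure then $N=0$, and (H1)--(H4) hold on every complete type.

\smallskip
{\bf The dimension.} The principal result is the inequality
\begin{equation}\label{star}
2^{n-N}\max(1,2N)\le k(P),
\end{equation}
where $k(P)\le k$ is the number of balls needed to cover $R^2(x)\cap P$ for $x\in P$. Equality occurs for every pair $0\le N\le n$ (Theorem \ref{sharp}). Each direction in which the model is exactly equivariant thus doubles the covering number, while the $N$ remaining directions together contribute only a factor $2N$.

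In terms of $k$ alone, the optimal bound is $\lfloor\log_2k\rfloor$ when there is an invariant measure. Without a measure it is exactly $\lfloor k/2\rfloor$ for all odd $k$ and for $k=2,4$. For even $k\ge6$ it is $k/2$ or $k/2-1$, and we do not decide which. Theorem \ref{approx} gives the bound $\log_2k$ in the original setting of \cite{H}, where $\Om$ need have no automorphisms. There we assume Fubini, which holds for counting measures.

\smallskip
{\bf Patterns.} The error cannot be controlled just by estimating its size, since replacing $R$ by a power of $R$ replaces $k$ by a power of $k$. We study instead the sets of errors that occur {\em simultaneously} in every open subset of a minimal flow, and call them patterns. A pattern can be inserted into the covering of a $2$-ball without increasing the number of balls (Proposition \ref{cover}). A maximal pattern turns out to be centrally symmetric (Corollary \ref{symm}), so it contains the $2N$ vertices of a cross-polytope. Two inequalities of Brunn--Minkowski type then give \eqref{star}.

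\smallskip
{\bf Related work.} Quasi-homomorphisms with error in a Euclidean normal subgroup were introduced as models of arbitrary approximate subgroups by Hrushovski \cite{H2}. Machado \cite{Ma} states this theorem for commensurated approximate subgroups and proves a uniqueness theorem for the model. The bare existence of a model on an orbit is essentially a translation of these results. We reprove it because the dimension bound needs the inner workings of the construction. Our version follows the Ellis group approach of Krupi\'nski and Pillay \cite{KP}, with the $\tau$-topology described by graphs as in classical topological dynamics \cite{Au}. Patterns are a many-point form of regional proximality. For definability we adapt the map from an Ellis semigroup to the Lascar group of \cite{KPR}.

For groups with an exact Lie model, logarithmic dimension bounds were obtained from volume growth in \cite{BGT,JTZ}. The sharp nonabelian Brunn--Minkowski inequality is due to Jing, Tran and Zhang \cite{JTZ} and, in full generality, to Jing and Tran \cite{JT}. It supplies the factor $2^{n-N}$ in \eqref{star}. I am not aware of an earlier linear bound on $N$, or of examples forcing more than logarithmic dimension. Graphs of quasimorphisms appear as approximate subgroups without exact models in \cite{HKP}. Ours come from a coloured version of the Rademacher function, close to the quasimorphisms of Rolli \cite{Ro}.

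\section{Preliminaries}

\subsection{Conventions}\label{conv}
Throughout, $R$ is a $k$-approximate equivalence relation whose graph is connected, with graph metric $d_R$. A group $\G$ acts on $(\Om,R)$ by automorphisms, and $P=\G o$ is an orbit. We write $k(P)$ for the least number of balls $R(y)$, $y\in\Om$, that cover $R^2(o)\cap P$.

Put $|g|=d_R(o,go)$ and $\G_m=\{g:|g|\le m\}$. Subsets of some $\G_m$ are called {\em bounded}. By induction $R^m(o)$ is covered by $k^{m-1}$ balls, each of diameter at most $2$. So $\G_m$ is covered by finitely many left translates of $\G_2$. Taking inverses, it is also covered by finitely many right translates.

A {\em coarse embedding} is a map of metric spaces under which a set of pairs is at bounded distance if and only if its image is. It is a {\em coarse equivalence} if moreover its image is cobounded.

\begin{fact}\label{lc} Let $G$ be a locally compact group.
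\begin{enumerate}
\item \cite{Iw,MZ} Every compact subgroup of $G$ lies in a maximal compact subgroup $K$ of some open, almost connected subgroup $G^*$. We call such $K$ {\em admissible}. The group $G^*$ acts on $G^*/K$ through a Lie quotient, and $G^*/K$ is diffeomorphic to $\Rr^n$. The number $n=\ndim G$ depends only on $G$ \cite{JTZ}.
\item \cite{Iw} An extension of a compact group by $\Rr^N$ splits. Hence, if $A\cong\Rr^N$ is closed and normal in $G$, then compact subgroups of $G/A$ lift to $G$, and $\ndim G=N+\ndim(G/A)$.
\item \cite{CG} With an invariant Riemannian metric, $G^*/K$ has asymptotic dimension $n$. In particular it is not coarsely equivalent to $\Rr^l$ for $l\ne n$.
\item (\cite{WY}; see \cite[Proposition 2.4(1)]{Co}.) Suppose the elements with relatively compact conjugacy class are dense in $G$. Then $G$ has a closed normal subgroup with abelian quotient, in which every compact subset generates a relatively compact subgroup.
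\end{enumerate}
\end{fact}

\subsection{Homogeneous spaces}\label{hom}
Let $G$ be $\sigma$-compact, $K$ admissible and $X=G/K$. The components of $X$ are the translates of the open set $G^*/K$. Since $K$ is compact, $X$ has an invariant Riemannian structure; let $d_{Riem}$ be its distance, infinite between components. Take a continuous, proper, left invariant pseudo-metric on $G$ \cite[\S4.A]{CH}. Let $d_X$ be the resulting Hausdorff distance between cosets, plus $\min(1,d_{Riem})$.

This is a proper invariant metric inducing the topology of $X$. By transitivity and properness, every positive multiple of it satisfies (H1) and (H2).

\begin{fact}\label{bm} \
\begin{enumerate}
\item If $G$ is locally compact with right Haar measure $\nu$, and $S\subset G$ is compact, then $\nu(SS\inv)\ge2^{\ndim G}\nu(S)$. This is \cite[Theorem 1.1]{JT} for the pair $S,S\inv$.
\item If $S,T\subset\Zz^N$ are finite and $U\subset\{0,1\}^N$, then $|S+T+U|\ge|U|\,|S|^{1/2}|T|^{1/2}$. This is due to Matolcsi, Ruzsa, Shakan and Zhelezov; see \cite[Theorem 1.1]{GMRSZ}.
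\end{enumerate}
\end{fact}

We need the following combination of the two. The fibering argument is of the kind used in \cite{JTZ}.

\begin{lem}\label{mixed}
Let $G_1$ be a locally compact group with right Haar measure $\nu$. Let $H_1\cong\Rr^a\times\Zz^b\subset\Rr^N$, $N=a+b$, be a closed normal subgroup whose Haar measure is invariant under conjugation. Let $D\subset H_1$ be compact, symmetric about some point of $\Rr^N$, and with affine span $\Rr^N$. Then for all compact $B\subset G_1$,
\[ \nu(BB\inv D\inv)\ge2^{\ndim(G_1/H_1)}\max(1,2N)\,\nu(B). \]
\end{lem}

\begin{proof}
For $N=0$ this is Fact \ref{bm}(1), so let $N\ge1$. Write $H_1$ additively, with Haar measure $\operatorname{vol}$. We first show that for nonempty compact $S,T\subset H_1$,
\begin{equation}\label{cross}
\operatorname{vol}(S+T-D)\ge2N\min(\operatorname{vol}S,\operatorname{vol}T).
\end{equation}
The set $D$ contains $D_0=\{c\pm v_i\}$, where $c$ is its centre and $v_1,\dots,v_N$ is a basis. The differences of $D_0$ generate a cocompact lattice $Z\le H_1$. For a sign vector $\epsilon$, the functional $\sum x_iv_i\mapsto\frac12\sum\epsilon_ix_i$ is integral on $Z$ and equals $\pm\frac12$ on each $\pm v_i$. Using $N$ independent sign vectors, we embed $Z$ in $\Zz^N$ so that a translate of $-D_0$ goes into $\{0,1\}^N$.

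The intersections of $S$ and $T$ with cosets of $Z$ have bounded size. Take a largest one, say $S_0\subset S$. For every intersection $T_0$ of $T$ with a coset, Fact \ref{bm}(2) gives $|S_0+T_0-D_0|\ge2N|T_0|$. Integrating over $H_1/Z$ proves \eqref{cross}.

Now $\nu(B)=\int\operatorname{vol}(Bx\inv\cap H_1)\,d\bar\nu(H_1x)$, for a right Haar measure $\bar\nu$ on $G_1/H_1$. The integrand is upper semicontinuous, so for $s>0$ the set $L_s$ where it is at least $s$ is compact. Let $H_1x,H_1y\in L_s$, so that $B\supset Sx\cup Ty$ with $S,T\subset H_1$ of volume at least $s$. If $\theta$ is conjugation by $xy\inv$, then $BB\inv D\inv$ contains $\theta(\theta\inv S-T-D)\,xy\inv$. By \eqref{cross}, its fibers over $L_sL_s\inv$ have volume at least $2Ns$. Therefore
\[ \nu(BB\inv D\inv)\ge2N\int_0^\infty\bar\nu(L_sL_s\inv)\,ds\ge2N\cdot2^{\ndim(G_1/H_1)}\int_0^\infty\bar\nu(L_s)\,ds, \]
and the last integral is $\nu(B)$.
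\end{proof}

\section{Riemannian models}\label{models}

\begin{defn}\label{model}
A {\em model} of $(P,\G)$ consists of the following data: a $\sigma$-compact locally compact group $G$; a closed normal subgroup $A\cong\Rr^N$ with a conjugation invariant Euclidean norm; a space $X=G/K$ as in \ref{hom}; and maps $\varphi:\G\to G$ and $\alpha:P\to X$. We require that, for some ball $\Delta\subset A$ about the identity:
\begin{enumerate}
\item[(M1)] $\varphi(gh)\in\Delta\varphi(g)\varphi(h)$ for $g,h\in\G$, and the induced homomorphism $\bar\varphi:\G\to\bar G=G/A$ has dense image;
\item[(M2)] $\alpha(gx)\in\Delta\varphi(g)\alpha(x)$ for $g\in\G$, $x\in P$;
\item[(M3)] $\alpha:(P,d_R)\to(X,d_X)$ is a coarse equivalence.
\end{enumerate}
The {\em dimension} of the model is $n=\dim X$, and its {\em rank} is $N$. We write $\bar X=A\backslash X$, metrized by the distance between orbits. The induced map $\bar\alpha:P\to\bar X$ is exactly equivariant.
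\end{defn}

By the {\em saturated case} we mean the following. The relation $R$ is definable without parameters in a sufficiently saturated and strongly homogeneous structure $\Uu$, and $\Om$ is one connected component. The group $\G$ consists of the automorphisms of $\Uu$ preserving $\Om$. Its orbits are the traces on $\Om$ of the complete types.

\begin{thm}\label{main}
Let $R$ be a connected $k$-approximate equivalence relation on $\Om$, let $\G$ act on $(\Om,R)$ by automorphisms, and let $P$ be any orbit. Then $(P,\G)$ has a model, of dimension $n$ and rank $N$, such that:
\begin{enumerate}
\item $2^{n-N}\max(1,2N)\le k(P)$. In particular $n\le k/2$.
\item No model of $(P,\G)$ has rank less than $N$.
\item Suppose $\G$ preserves a finitely additive measure on the Boolean ring generated by the balls $R(x)$, finite on all of them and nonzero on at least one. Then $N=0$, so that $\alpha$ is equivariant and $n\le\log_2k$.
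\item In the saturated case, $\bar\alpha$ is surjective. For every $m$ and every closed $G$-invariant $Z\subset\bar X^2$, the relation
\[ d_R(x,y)\le m\ \wedge\ (\bar\alpha x,\bar\alpha y)\in Z \]
on $P$ is $\bigwedge$-definable without parameters.
\end{enumerate}
\end{thm}

Some comments on the statement.

1) By (M3) we may rescale $d_X$ so that $R^2|_P\subset\alpha^*R_X\subset R^m$ for some $m$. Thus $\alpha^*R_X$ is commensurable with $R^2|_P$, and with $R$ if $P=\Om$. The square is needed for a proper orbit, on which $R$ itself may be trivial. With this reading of (H3), parts (3) and (4) give (H1)--(H4) on every complete type when there is an invariant measure. Neither homogeneity nor any form of Fubini is used.

2) Without a measure the subgroup $A$ cannot be avoided, even when $\G$ is transitive; see \S\ref{examples}.

3) The bound $N\le k/2$ does not depend on Fact \ref{bm}(1). Using only \cite{JTZ} in place of \cite{JT}, one gets the first inequality of (1) with $\lceil2(n-N)/3\rceil$ in the exponent.

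\smallskip
We construct the model in this section. Part (1) is proved in \S\ref{dimension}, and the other parts in \S\ref{measures}.

\subsection{The minimal flow}
Let $E_m$ be the compact open subset of $\beta\G$ consisting of the ultrafilters containing $\G_m$, and let $E=\bigcup_mE_m$. Write $|e|$ for the least $m$ with $e\in E_m$, and call subsets of some $E_m$ bounded. With the product $ee'=\lim_{g\to e}\lim_{g'\to e'}gg'$, the space $E$ is a semigroup. Right multiplications are continuous, and so are left multiplications by elements of $\G$. Each of $|e|,|e'|,|ee'|$ is at most the sum of the other two. In particular right multiplications are proper, hence closed.

By \ref{conv}, every $\G$-orbit in $E$ meets the compact set $E_2$. So there is a minimal nonempty closed $\G$-invariant set $M\subset E$. For $x\in M$, minimality gives $Ex=Mx=M$. The nonempty compact semigroup $\{e\in M:ex=x\}$ contains an idempotent $u$, by the Ellis--Numakura lemma. Since $M=Mu$, we have $yu=y$ for all $y\in M$.

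The set $\cG=uM$ is a group with identity $u$: given $a\in\cG$, choose $b\in M$ with $ba=u$; then $ub$ is a left inverse of $a$. This group acts on $M$ on the right, by homeomorphisms commuting with $\G$.

{\em From now on, $O,O',O_i$ denote nonempty open subsets of $M$.} By minimality, some $\G$-translate of $O$ meets $O'$. Put
\[ [O,O']=\{a\in\cG:Oa\cap O'\ne\emptyset\}. \]
For $g\in\G$ and $b,c\in\cG$ we have
\[ [gO,gO']=[O,O'],\qquad[O,O']\inv=[O',O],\qquad b[O,O']c=[Ob\inv,O'c]. \]
Suppose $a\in[O_i,O_i']$ for $i=1,2$. Choose $O$ contained in a $\G$-translate of each $O_i\cap O_i'a\inv$. Then $a\in[O,Oa]\subset[O_1,O_1']\cap[O_2,O_2']$. So these sets form a basis for a topology $\tau$ on $\cG$, in which inversion and translations are homeomorphisms.

\begin{lem}\label{ellis}
There is a $\tau$-continuous, open, surjective homomorphism $\pi:\cG\to G_0$ onto a locally compact Hausdorff group, such that a subset of $\cG$ is bounded if and only if its image is relatively compact. The kernel of $\pi$ lies in every closed neighborhood of $u$.
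\end{lem}

\begin{proof}
Let $(a_i)$ be a bounded net in $\cG$. Passing to a subnet, $a_i\to x$ in $M$. We claim that $a_i\to ux$ in $\tau$. If $ux\in[O,O']$, then some $y\in O$ has $yx\in O'$. Approximating $y=yu$ by $g\in\G$, we get $gu\in O$ and $gx\in O'$. Eventually $(gu)a_i=ga_i\in O'$, so $a_i\in[O,O']$, as claimed.

If $O$ is bounded, then $[O,O]$ is a bounded neighborhood of $u$. So bounded sets have bounded $\tau$-closures, and these are quasi-compact by the previous paragraph.

Let $\cG'$ be the intersection of the closed neighborhoods of $u$. It is bounded, symmetric and conjugation invariant. If $W$ is open, $w\in W$ and $y\in\cG'$, then $y\in\cl(w\inv W)$. Hence $\cl(W)\cG'=\cl(W)$. It follows that $\cG'$ is a normal subgroup, and that $\cl(W)$ and its interior are unions of cosets.

If $a\notin\cG'$, take an open $W\ni u$ with $a\notin\cl(W)$. The interior and the complement of $\cl(W)$ separate the cosets of $u$ and $a$. Thus $G_0=\cG/\cG'$ is Hausdorff and locally compact, with separately continuous multiplication. By Ellis's theorem \cite{El} it is a topological group. Finally, a compact subset of $G_0$ is covered by finitely many translates of $\pi[O,O]$, so its preimage is bounded.
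\end{proof}

Define $\rho:M\to G_0$ and $\varphi_0:\G\to G_0$ by
\[ \rho(x)=\pi(ux),\qquad\varphi_0(g)=\rho(gu). \]
For both maps, a set is bounded if and only if its image is relatively compact. Also $\rho(xa)=\rho(x)\pi(a)$ for $a\in\cG$. The map $\rho$ need not be continuous.

\subsection{Translates of $\rho$}\label{sigma}
Let $\Sigma\subset G_0^M$ be the pointwise closure of the maps $\rho(g\,\cdot)$, $g\in\G$. It is invariant under the translations $\sigma\mapsto\sigma(g\,\cdot)$, and every $\sigma\in\Sigma$ satisfies $\sigma(xa)=\sigma(x)\pi(a)$. Let $\Sigma_m$ be the closure of the maps $\rho(g\,\cdot)$ with $|g|\le m$. It is compact by Tychonoff's theorem, and its members send bounded sets to relatively compact sets.

Let $U\subset G_0$ be open and relatively compact. If $\rho(gx)\in U$, then $|g|$ and $|x|$ differ by at most a constant depending on $U$. This has two consequences.
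\begin{itemize}
\item For bounded $O$, the set $\{\sigma\in\Sigma:\sigma(O)\cap U\ne\emptyset\}$ lies in some $\Sigma_m$. In particular $\Sigma=\bigcup_m\Sigma_m$.
\item For each $m$, the set $\bigcup_{\sigma\in\Sigma_m}\sigma\inv(U)$ is bounded.
\end{itemize}

\begin{defn}
The letter $\cU$ denotes a finite family of open subsets of $G_0$. A set {\em hits} $\cU$ if it meets every member of $\cU$. A set $D\subset G_0$ is a {\em pattern} if, for every $\cU$ hit by $D$ and every $O$, there is $g\in\G$ such that $\pi[O,gO]$ hits $\cU$.
\end{defn}

\begin{lem}\label{pat} \
\begin{enumerate}
\item The set $\{1\}$ is a pattern. Subsets, closures, directed unions, inverses and left and right translates of patterns are patterns.
\item If $\sigma\in\Sigma$ and $\sigma(O)$ hits $\cU$, then $\pi[O,gO]$ hits $\cU$ for some $g\in\G$.
\item If a pattern hits $\cU$, then for every $\sigma\in\Sigma$ and every $O$ there is $g\in\G$ such that $\sigma(gO)$ hits $\cU$.
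\end{enumerate}
\end{lem}

\begin{proof}
(1) Only inverses and translates need comment. We have $[O,gO]\inv=[O,g\inv O]$. Given $b\in\cG$, choose $h\in\G$ and $O'\subset O$ with $hO'\subset Ob$. Then $b[O',gO']\subset[O,hgO]$. This deals with left translates, and right translates follow by inversion.

(2) Finitely many points $w_i\in O$ witness the hypothesis, so we may take $\sigma=\rho(h\,\cdot)$. Put $a_i=uhw_i$ and fix $y\in O$. Then $yhw_i=ya_i\in Oa_i$. For $g\in\G$ close to $y$ we still have $ghw_i\in Oa_i$, so all $a_i$ lie in $[O,ghO]$.

(3) Write $\cU=\{U_i\}$. Choose a neighborhood $W$ of $1$, and a family $\{U_i'\}$ still hit by the pattern, with $WU_i'\subset U_i$. A bounded open subset of $M$ is covered by finitely many sets $\sigma\inv(W)b$, $b\in\cG$. Hence $\sigma\inv(W)$ is dense in some $O'$. Shrinking $O'$, we may assume $O'\subset hO$ for some $h\in\G$.

There are $g\in\G$ and $a_i\in[O',gO']$ with $\pi(a_i)\in U_i'$. The nonempty open set $O'\cap gO'a_i\inv$ contains a point $x_i$ with $\sigma(x_i)\in W$. Then $x_ia_i\in ghO$ and $\sigma(x_ia_i)\in U_i$.
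\end{proof}

Let $C=\{c\in G_0:\{1,c\}\text{ is a pattern}\}$.

\begin{lem}\label{error}
The set $C$ is compact, symmetric and conjugation invariant. We have $\varphi_0(gh)\in C\varphi_0(g)\varphi_0(h)$ for $g,h\in\G$. If $x_i\to x$ in $M$, every cluster point of $\rho(x_i)$ lies in $\rho(x)C$.
\end{lem}

\begin{proof}
The set $C$ is closed by the definition of a pattern. It is symmetric and invariant by Lemma \ref{pat}(1). Fix a bounded $O$ and a relatively compact open $U\ni1$. The elements $g$ for which $\pi[O,gO]$ meets $U$ form a bounded set. The union of the corresponding sets $\pi[O,gO]$ is relatively compact, and its closure contains $C$.

Put $x=ghu$ and $y=guhu$, so that $\rho(x)=\varphi_0(gh)$ and $\rho(y)=\varphi_0(g)\varphi_0(h)$. We have $(ug\inv)x=(ug\inv)y$. So for any $O$ there is $e\in E$ with $ex=ey\in O$, and hence $\gamma\in\G$ with $x,y\in\gamma O$. By Lemma \ref{pat}(2), $\{\rho(x),\rho(y)\}$ is a pattern, which gives the second assertion.

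For the last assertion, let $t$ be a cluster point. For any $O$, some $\gamma O$ contains $x$, and then $\cl\rho(\gamma O)$ contains $\rho(x)$ and $t$. So $\{\rho(x),t\}$ is a pattern.
\end{proof}

\subsection{Construction of the model}\label{construct}
Let $H$ be the closed subgroup generated by $C$. It is normal and compactly generated. By Fact \ref{lc}(4) applied to $H$, the commutators of pairs from $C$ generate a relatively compact subgroup, normal in $G_0$. Modulo its closure $H$ is abelian, so of the form $\Rr^a\times\Zz^b\times(\text{compact})$. Thus there is a compact $Q\le H$, normal in $G_0$, with $H/Q\cong\Rr^a\times\Zz^b$.

Put $G_1=G_0/Q$, $H_1=H/Q$ and $N=a+b$, and embed $H_1$ cocompactly in $A=\Rr^N$. Conjugation extends to a continuous linear action of $G_1$ on $A$. This action preserves the image of $C$, a compact spanning set. It therefore preserves a Euclidean norm on $A$, and the Haar measure of $H_1$. Let
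\[ G=(A\rtimes G_1)/\{(-h,h):h\in H_1\}. \]
Then $G$ is $\sigma$-compact, $A$ is closed and normal, $G_1$ is closed and cocompact, and $\bar G=G/A=G_1/H_1$. Let $\varphi:\G\to G$ be induced by $\varphi_0$.

Since $\G u$ is dense in $M$ and $\rho$ is onto, Lemma \ref{error} gives $G_0=\cl(\varphi_0\G)\,C$. So (M1) holds, and $\varphi(\G)$ is cobounded in $G$.

The stabilizer $\G_0$ of $o$ is bounded, so $\bar\varphi(\G_0)$ has compact closure. By Fact \ref{lc}(1,2) there is an admissible $K$ with $\varphi(\G_0)\subset AK$. As $\varphi(\G_0)$ is relatively compact, it lies in $\Delta'K$ for some ball $\Delta'\subset A$. For each $x\in P$ choose $g_x$ with $g_xo=x$, and set $\alpha(x)=\varphi(g_x)K$.

Since $g_{\gamma x}\in\gamma g_x\G_0$ and balls of $A$ are conjugation invariant, (M2) holds. Up to a bounded error, $\varphi(g_x)\inv\varphi(g_y)$ equals $\varphi(g_x\inv g_y)$. This remains in a compact set exactly when $d_R(x,y)$ remains bounded, which gives (M3). We have a model of rank $N$ and dimension
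\begin{equation}\label{dim}
n=N+\ndim(G_1/H_1).
\end{equation}

\section{Patterns and the dimension bound}\label{dimension}

\begin{prop}\label{join}
If $D,D'$ are patterns containing $1$, then $D\cup D't$ is a pattern for some $t\in G_0$.
\end{prop}

\begin{proof}
Fix a bounded $O_0$ and a relatively compact open $U_0\ni1$. By \ref{sigma}, the open set $\Sigma'=\{\sigma\in\Sigma:\sigma(O_0)\cap U_0\ne\emptyset\}$ lies in some $\Sigma_m$. There is also a compact open $L\subset M$ containing $\sigma\inv(U_0)$ for all $\sigma\in\Sigma_m$. By Lemma \ref{pat}(3), every $\G$-orbit in $\Sigma$ meets $\Sigma'$. Since $\Sigma_m$ is compact, there is a minimal nonempty closed invariant set $\Sigma^*\subset\Sigma$, and it meets $\Sigma'$.

\claim{1} Let $\cC$ be an open cover of $M$, and let $\cU\ni U_0$ be hit by a pattern. Then the set of $\sigma\in\Sigma^*$ such that $\sigma(O_1)$ hits $\cU$ for some $O_1\in\cC$ is open and dense in $\Sigma^*$.

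\smallskip
Openness is clear. Let $\mathcal W\subset\Sigma^*$ be nonempty and open. By minimality and compactness there is a finite $F\subset\G$ such that each $\sigma\in\Sigma^*\cap\Sigma_m$ has $\sigma(f\inv\cdot)\in\mathcal W$ for some $f\in F$. Choose $O'\subset O_0$ so small that each $fO'$, $f\in F$, lies in a member of $\cC$. By Lemma \ref{pat}(3), $\sigma(O')$ hits $\cU$ for some $\sigma\in\Sigma^*$. Since $U_0\in\cU$, we have $\sigma\in\Sigma_m$. So some $\sigma'=\sigma(f\inv\cdot)$ lies in $\mathcal W$, and $\sigma'(fO')$ hits $\cU$.

\claim{2} Suppose $D$ hits $\cU$ and $D'$ hits $\cU'$. For every $O$ there are $t\in\rho(L)\inv\rho(L)$ and $g\in\G$ such that $\pi[O,gO]$ hits $\cU\cup\cU't$.

\smallskip
We may add $U_0$ to both families. For $x,y\in L$ put $a=(uy)\inv(ux)\in\cG$. Then $ux=uya$, so as in Lemma \ref{error} some $h\in\G$ moves both $x$ and $ya$ into $O$. The same $h$ and $a$ work on a neighborhood of $(x,y)$. By compactness, $L$ has a finite clopen partition such that any two cells $O_1,O_2$ satisfy $h(O_1\cup O_2a)\subset O$ for some $h,a$ with $\pi(a)\in\rho(L)\inv\rho(L)$.

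Let $\cC$ consist of these cells and $M\smallsetminus L$. Applying Claim 1 twice, we find a single $\sigma\in\Sigma^*\cap\Sigma'$ and $O_1,O_2\in\cC$ such that $\sigma(O_1)$ hits $\cU$ and $\sigma(O_2)$ hits $\cU'$. Both images meet $U_0$, so $O_1,O_2$ are cells of $L$. With $h,a$ as above, $\sigma(h\inv O)$ hits $\cU\cup\cU'\pi(a)$. The claim follows from Lemma \ref{pat}(2).

\medskip
Call a triple $(O,\cU,\cU')$ finer than another if its families are larger and its open set has a $\G$-translate inside that of the other. This preorder is directed. An element $t$ that works in Claim 2 for one triple works for all coarser ones. The elements given by Claim 2 lie in a fixed compact set, so they have a cluster point $t_*$.

Consider finitely many open sets $V_i$ meeting $D't_*$. There are open sets $U_i'$ meeting $D'$, and a neighborhood $W$ of $t_*$, with $U_i'W\subset V_i$. For any $O$ and any $\cU$ hit by $D$, some $t\in W$ works for $(O,\cU,\{U_i'\})$. So some $\pi[O,gO]$ hits $\cU\cup\{V_i\}$. Hence $D\cup D't_*$ is a pattern.
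\end{proof}

\begin{cor}\label{symm}
There is a compact pattern $D\subset C$ whose image in $A=\Rr^N$ is centrally symmetric and affinely spans $A$.
\end{cor}

\begin{proof}
By Zorn's lemma there is a maximal pattern $D\ni1$. It is closed and contained in $C$. By Proposition \ref{join}, $D$ contains a right translate of every pattern containing $1$. Applied to the patterns $\{1,c\}$, this gives $C\subset DD\inv$, so the image of $D$ spans. Applied to $D\inv$, it gives $D\inv t\subset D$ for some $t$, necessarily in $D$. So the image of $D$ is preserved by the reflection $x\mapsto t-x$.
\end{proof}

Let $D_1\subset H_1$ be the image of this pattern $D$, and let $\nu$ be a right Haar measure on $G_1$.

\begin{prop}\label{cover}
There is a family $\cA$ of compact subsets of $G_1$, with $0<\sup_{B\in\cA}\nu(B)<\infty$, such that for every $B\in\cA$ the set $BB\inv D_1\inv$ is covered by $k(P)$ members of $\cA$.
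\end{prop}

\begin{proof}
Cover $R^2(o)\cap P$ by balls $R(y_j)$, $j\le k(P)$, and put $V_j=\{g:g\inv o\in R(y_j)\}$. These sets are bounded, and
\[ V_jV_j\inv\subset\G_2\subset V_1\cup\dots\cup V_{k(P)}. \]
Let $\bar V_j$ be the closure of $V_j$ in $E$, a compact open set. Call $B\subset\cG$ {\em small} if $Br\subset\bar V_j$ for some $j$ and some $r\in\G$. Any subset of $\cG\cap E_2h\inv$, with $h\in\G$, is a union of $k(P)$ small sets.

\claim{1} Let $B$ be finite and small. Then $BB\inv\subset E_2$. If $D$ hits $\cU$, there is a finite $D'\subset\cG$ such that $\pi(D')$ hits $\cU$, $\pi(D')\subset\bigcup\cU$, and $BB\inv(D')\inv$ is a union of $k(P)$ small sets.

\smallskip
Say $Br\subset\bar V_j$. The set $O=\{x\in M:xBr\subset\bar V_j\}$ is open and contains $u$. Take any $w\in O$, $h\in\G$ and $b,b'\in B$. Put $d=uhw\in\cG$ and $e=b'b\inv d\inv h\in E$. Since $d\inv=d\inv u$,
\[ e\,(wbr)=b'b\inv d\inv(uhw)\,br=b'r. \]
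So $e$ carries the point $wbr\in\bar V_j$ into the open set $\bar V_j$. For $e$-almost all $g$ it follows that $g\bar V_j$ meets $\bar V_j$, whence $g\in V_jV_j\inv\subset\G_2$. Thus $e\in E_2$, that is,
\[ BB\inv(uhw)\inv\subset E_2h\inv\qquad(w\in O,\ h\in\G). \]
Taking $w=u$ and $h=1$ gives the first assertion. For the second, Lemma \ref{pat}(3) provides one $h$ such that $\rho(hO)$ hits $\cU$. Let $D'$ contain one witness $uhw$ for each member of $\cU$. This proves the claim.

\medskip
Let $\cA$ be the closure of the set of images of finite small sets, in the Vietoris topology on compact subsets of $G_1$. By Claim 1, for $B\in\cA$ the set $BB\inv$ lies in a fixed compact set. So $B$ lies in a right translate of that set, and $\sup\nu(B)<\infty$.

By \ref{conv}, a bounded subset of $\cG$ is covered by finitely many sets $E_2h\inv$, hence by finitely many small sets. So some small set has an image whose closure has positive measure. That closure is compact, and is a limit of images of finite small sets. Hence the supremum is positive.

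Finally let $B\in\cA$ be the limit of the images of finite small sets $B_i$. Apply Claim 1 to each $B_i$, and to each $\cU$ hit by $D$ whose members lie in a fixed compact neighborhood of $D$. We obtain a net of $k(P)$-tuples of finite small sets, whose images eventually lie in a fixed compact set. Along a subnet these images converge to $k(P)$ members of $\cA$. Their union contains $BB\inv D_1\inv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $s=\sup_{B\in\cA}\nu(B)$. By Corollary \ref{symm}, Lemma \ref{mixed} applies to $D_1$. Together with \eqref{dim} and Proposition \ref{cover}, it gives
\[ 2^{n-N}\max(1,2N)\,\nu(B)\le\nu(BB\inv D_1\inv)\le k(P)\,s\qquad(B\in\cA). \]
Take the supremum over $B$ and divide by $s$. The bound $n\le k/2$ follows, since $2^j\max(1,2N)\ge2(j+N)$ for all integers $j,N\ge0$.
\end{proof}

\section{Invariant measures and definability}\label{measures}

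\begin{lem}\label{isom}
Let $\G$ act by isometries on a metric space $(Z,d)$, and let $f:M\to Z$ be continuous and equivariant. Then $f(a)=f(u)$ for all $a\in\pi\inv(H)$.
\end{lem}

\begin{proof}
For $a\in\cG$, the function $x\mapsto d(f(x),f(xa))$ is continuous and $\G$-invariant, so it has a constant value $\|a\|$. This value is subadditive in $a$ and invariant under inversion. Choose $O$ such that $f(O)$ has diameter at most $\epsilon$. Then $\|a\|\le\epsilon$ on $[O,O]$. So $\|\cdot\|$ is $\tau$-continuous, and by Lemma \ref{ellis} it descends to a continuous function on $G_0$.

Since $f(gO)$ also has diameter at most $\epsilon$, this function varies by at most $2\epsilon$ on $\pi[O,gO]$. It is therefore constant on each pattern. So it vanishes on $C$, and hence on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take another model, denoted by primes. The formula $f(e)=\lim_{g\to e}\bar\alpha'(go)$ defines a continuous equivariant map from $E$ to the proper metric space $\bar X'$. Fix a compact neighborhood $W$ of $C$.

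Given $t=\pi(a)\in H$, approximate $a$ in $M$ by points $gu$. By Lemmas \ref{error} and \ref{isom}, there is $g_t\in\G$ with $\varphi_0(g_t)\in tW$ and $d(g_tf(u),f(u))\le1$. The first condition makes $t\mapsto\alpha'(g_to)$ a coarse embedding of $H$. The second puts its image in a bounded neighborhood of one $A'$-orbit. So $\Rr^N$ embeds coarsely in $\Rr^{N'}$, and volume growth gives $N\le N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\mu$ be the measure, and $B$ a ball with $\mu(B)>0$. In the Hilbert space completion of the simple functions, let $f(e)$ be the weak limit of $1_{gB}$ as $g\to e$. The map $f$ is weakly continuous and equivariant. Its norm is lower semicontinuous and invariant, hence constant on the minimal set $M$. So $f|_M$ is norm continuous.

Let $B'$ be a finite union of balls containing $gB$ whenever $|g|\le|u|$. For $a\in\pi\inv(H)$, Lemma \ref{isom} gives
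\[ \lim_{g\to a}\mu(gB\cap B')=\langle f(u),1_{B'}\rangle=\mu(B)>0. \]
This bounds $|a|$. So $H$ is compact, and $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
We shall enlarge $K$, which changes neither $n$ nor $N$. Let $I$ be the quotient of $\bar G$ by the compact kernel of its action on $\bar X$. The homomorphism $\psi:\G\to I$ extends to a continuous homomorphism $\hat\psi:E\to I$. By Lemma \ref{error}, $\rho$ induces a continuous surjection $M\to I$. It agrees with $\hat\psi$ on the dense set $\G u$, so $\hat\psi$ is onto.

Let $c$ enumerate a small elementary submodel $\Uu_0\ni o$. For $e\in E$ put $\lambda(e)=\lim_{g\to e}\tp(gc/\Uu_0)$. By saturation and homogeneity, $\lambda(E_m)=\lambda(\G_m)$.

\claim{1} If $\gamma\in\G$ fixes $\Uu_0$ pointwise, then $\psi(\gamma)=1$.

\smallskip
Let $x\in P$. Using a coheir of $\tp(x/\Uu_0)$, find $x_1,x_2,\dots$ such that $x,x_1,x_2,\dots$ and $\gamma x,x_1,x_2,\dots$ are both indiscernible over $\Uu_0$. All terms lie in $P$. The map $\bar\alpha$ is constant on any such sequence. Indeed, if we prolong the sequence beyond the continuum, two terms have the same image, and all increasing pairs are $\G$-conjugate. So $\bar\alpha(\gamma x)=\bar\alpha(x)$. As $\bar\alpha(P)$ is dense, the claim follows.

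\smallskip
If $g,g'\in\G$ and $\lambda(g)=\lambda(g')$, then $g'=\gamma g\gamma'$ with $\gamma,\gamma'$ fixing $\Uu_0$. We may therefore define $\psi':E\to I$ by $\psi'(e)=\psi(g)$, for any $g\in\G$ with $\lambda(g)=\lambda(e)$.

\claim{2} The map $\psi'$ is a homomorphism.

\smallskip
Let $e,e'\in E$. For each $g\in\G$ choose $h_g\in\G$ such that $h_gc$ realizes $\lim_{h\to e'}\tp(hc/\Uu_0\cup g\inv\Uu_0)$. Then $\lambda(h_g)=\lambda(e')$ and $\lambda(gh_g)=\lambda(ge')$. Next choose $g_1,h_1\in\G$ such that $(g_1c,g_1h_1c)$ realizes $\lim_{g\to e}\tp(gc,gh_gc/\Uu_0)$. Then $\lambda(g_1)=\lambda(e)$, $\lambda(h_1)=\lambda(e')$ and $\lambda(g_1h_1)=\lambda(ee')$, as required.

\medskip
Let $J=\{\hat\psi(e):\psi'(e)=1\}$. This is a semigroup normalized by $\psi(\G)$. The element $\psi'(e)\inv\hat\psi(e)$ does not change when $e$ is replaced by $ge$, $g\in\G$. Choosing $g$ with $\psi'(ge)=1$ shows that this element always lies in $J$. Choosing $g$ with $ge\in E_2$ shows that $J$ is relatively compact. So $\cl J$ is a compact subsemigroup of $I$, hence a subgroup. It is normal since $\psi(\G)$ is dense.

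The preimage of $\cl J$ in $\bar G$ is compact and normal. Choose $K$ again in \ref{construct}, so that its image in $\bar G$ also contains this subgroup. Modulo $\cl J$ we have $\hat\psi=\psi'$. So $\G\to I/\cl J$ is onto, and therefore so is $\bar\alpha$.

By Claim 1, $\bar\alpha(y)$ depends only on $\tp(y/\Uu_0)$. The types over $\Uu_0$ of points of $P\cap R^m(o)$ form a compact Hausdorff quotient of $E_m$. The function induced by $\bar\alpha$ on this quotient pulls back to the continuous map $e\mapsto\hat\psi(e)\bar\alpha(o)$, so it is continuous. Hence
\[ \{\tp(o,y):y\in P\cap R^m(o),\ (\bar\alpha o,\bar\alpha y)\in Z\} \]
is a closed set of types over $\emptyset$. By $\G$-invariance, it defines the relation in the statement.
\end{proof}

\section{Approximately homogeneous sequences}

We return to the setting of \cite[Theorem 5.5]{H}, and use the terminology of that paper. Here all points have the same type in pure probability logic, but $\Om$ may have no automorphisms. The group acts only on a completion, where it need not preserve the image of $R$. So the dimension bound needs a separate argument.

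\begin{thm}\label{approx}
Let $(\Om,R,\mu)$ be a local ultraproduct of an approximately homogeneous sequence of amenable $k$-approximate equivalence relations. Assume Fubini; this is automatic for locally finite graphs with rescaled counting measures. Then there is a surjection $\alpha:\Om\to X$ satisfying {\rm(H1)--(H4)}, where $X=G/K$ is as in \ref{hom}, the components of $X$ are diffeomorphic to $\Rr^n$, and $n\le\log_2k$.
\end{thm}

\begin{proof}
All balls $R(x)$ have the same measure $v$. Put $F(x,z)=\mu(R(x)\cap R(z))$. We take the following from \cite[Theorem 4.3, Lemma 5.6 and the proof of Theorem 5.5]{H}. A suitable multiple $\delta(x,y)$ of $\int|F(x,z)-F(y,z)|\,d\mu(z)$ is a pseudo-metric. Its completion is a surjection $h:\Om\to Y$ onto a locally compact space, in which $d_R$-balls have relatively compact images. The measure $m=h_*\mu$ is Radon and has full support. There is a $\delta$-uniformly continuous predicate $R^*$, definable in pure probability logic, with
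\[ R\subset\{R^*>0\}\subset R^{17}. \]

Let $F_j$ be obtained by averaging $F$ in each variable against the kernel $\max(0,1-j\delta)$, divided by its integral; this integral is constant by homogeneity. The $F_j$ are also definable in pure probability logic and uniformly continuous, so they descend to $Y$. Let $G$ be the automorphism group of $(Y,\delta,R^*,(F_j),m)$. By \cite[Proposition 3.34]{H}, tuples of $Y$ with the same pure probability logic type are $G$-conjugate. In particular $G$ is transitive. It is a closed subgroup of the group used in \cite{H}, so it is locally compact and acts properly. It is $\sigma$-compact because $Y$ is.

Fix $y_0\in Y$ and an admissible $K$ containing the stabilizer of $y_0$. Let $\alpha$ be the composition $\Om\to Y\to X=G/K$. Then (H1) and (H2) hold by \ref{hom}.

The relation $\{R^*>0\}$ on $Y$ is open and invariant, has relatively compact sections, and has a connected graph. So after rescaling $d_X$ we have $R\subset\alpha^*R_X\subset R^l$ for some $l$, which gives (H3). The $G$-orbits on $Y^2$ are types. So a closed invariant relation with compact sections corresponds to a compact set of types, which gives (H4). It remains to bound $n=\ndim G$.

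\claim{1} There is an invariant Borel set $W\subset Y^2$ with $m(W(y_0))\le kv$, and a relatively compact Borel set $Y'\subset Y$ with $m(Y')\ge v$, such that almost all of $Y'\times Y'$ lies in $W$.

\smallskip
By the definition of $\delta$, averaging in the first variable changes $F(x,\cdot)$ by $O(1/j)$ in $L^1$, uniformly in $x$. By symmetry and Fubini, $F_j\to F$ locally in $L^1$. Pass to a subsequence converging almost everywhere, and let $W=\{\limsup F_j>0\}\subset Y^2$. For almost all $(x,z)$, we have $(hx,hz)\in W$ if and only if $F(x,z)>0$. So for almost all $x$,
\[ m(W(y_0))=m(W(hx))\le\mu(R^2(x))\le kv. \]
By Fubini again,
\[ \iiint R(x,t)R(z,t)\,1_{F(x,z)=0}\,dx\,dz\,dt=\iint F(x,z)\,1_{F(x,z)=0}\,dx\,dz=0. \]
So for some $t$, almost all pairs from $R(t)$ are mapped into $W$. The measure $h_*(\mu|_{R(t)})$ has mass $v$, and density at most $1$ with respect to $m$. Let $Y'$ be the set where this density is positive. This proves the claim.

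\medskip
Let $\mu_G$ be the left Haar measure projecting to $m$ under $g\mapsto gy_0$. Let $S$ and $\tilde W$ be the preimages of $Y'$ and $W(y_0)$. Then $g\inv g'\in\tilde W$ for almost all $(g,g')\in S^2$. So, up to a null set, $\tilde W$ contains
\[ \Theta=\{w:\mu_G(S\cap Sw\inv)>0\}. \]

Given $\epsilon>0$, choose a compact neighborhood $U$ of $1$ with $\mu_G(S\smallsetminus w\inv S)\le\epsilon$ for $w\in U$. By Markov's inequality there is a compact $S'\subset S$, of measure at least $v-3\epsilon$, such that for each $g\in S'$ more than half of the $w\in U$ have $wg\in S$. For $g,g'\in S'$, the set of $w$ with $wg,wg'\in S$ has positive measure, so $g\inv g'\in\Theta$. Applying Fact \ref{bm}(1) to $(S')\inv$,
\[ kv\ge\mu_G(\tilde W)\ge\mu_G((S')\inv S')\ge2^n(v-3\epsilon). \]
Let $\epsilon\to0$.
\end{proof}

\section{Examples of extremal dimension}\label{examples}

To see that the bounds are attained we need to control all models, and not only the one constructed above. Call a homomorphism $\G\to\Rr$ {\em locally bounded} if it is bounded on bounded sets.

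\begin{lem}\label{lower}
Suppose $P$ is coarsely equivalent to $\Rr^n$. Suppose $\G=Z\G_m$ for some $m$ and some central subgroup $Z$ generated by a bounded set. Suppose the locally bounded homomorphisms $\G\to\Rr$ form a space of dimension $j$, and that none of them is integer-valued except $0$. Then every model of $(P,\G)$ has dimension $n$ and rank at least $n-j$.
\end{lem}

\begin{proof}
In any model, (M2) and (M3) show that $\varphi$ takes bounded sets to relatively compact sets. By density, the closure $Z'$ of $\bar\varphi(Z)$ is central and cocompact in $\bar G$. It is compactly generated, so it has a proper homomorphism with cocompact image into some $\Rr^l$. The pushout $(\bar G\times\Rr^l)/Z'$ is a central extension of a compact group by $\Rr^l$, and splits by Fact \ref{lc}(2). So the homomorphism extends to a proper homomorphism $\chi:\bar G\to\Rr^l$.

The image of $\chi$ is closed and cocompact. If it were not all of $\Rr^l$, it would map continuously onto $\Zz$, giving a nonzero locally bounded homomorphism $\G\to\Zz$. So $\bar G$ is compact-by-$\Rr^l$. The coordinates of $\chi\bar\varphi$ are independent, so $l\le j$.

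In particular $G$ is almost connected. So $X$ has finitely many components, each coarsely equivalent to $\Rr^n$. By Fact \ref{lc}(3), $\dim X=n$, and by Fact \ref{lc}(2) the rank is $n-l$.
\end{proof}

\begin{example}\label{cube}
Let $\G=P=\Rr^n$, with the relation $\|x-y\|_\infty\le1$. Then $k=2^n$, and by Lemma \ref{lower} every model has dimension $n$.

The same holds for the local ultraproduct of the graphs $(\Zz^n,\|x-y\|_\infty\le i)$, $i\to\infty$, with its translation group. Indeed a locally bounded homomorphism kills the infinitesimals, and so is a linear function of the standard part. Thus the bound $\log_2k$ is optimal in Theorem \ref{main}(3). It is attained in Theorem \ref{approx}, where now $Y$ is homeomorphic to $\Rr^n$ and $X$ is connected.
\end{example}

\subsection{A quasimorphism whose defects form a cross-polytope}\label{tree}
Let $N\ge1$, and let $\Phi$ be the free product of $N+1$ groups of order $3$, with generators $s_0,\dots,s_N$. Take a finite planar tree $T_0$ with trivalent inner vertices and with leaves $*,v_0,\dots,v_N$. In $\Phi\times T_0$, identify $(g,v_i)$ with $(gs_i,v_i)$ for all $g$ and $i$. By the normal form for free products, the result is a tree $T$. Its leaves $(g,*)$ correspond to the elements of $\Phi$.

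All other vertices of $T$ are trivalent, and each carries a cyclic order on its edges. At $(g,v_i)$ we use the order $g,gs_i,gs_i^2$, and elsewhere the planar order of $T_0$. Give the vertices $(g,v_i)$ colour $i$ for $1\le i\le N$, and give all other inner vertices colour $1$. The left action of $\Phi$ preserves the orders and the colours.

For leaves $x,y$, define $q(x,y)\in\Zz^N$ by following the path from $x$ to $y$. At a vertex of colour $i$, add the basis vector $e_i$ for a left turn and subtract it for a right turn. Then $q(y,x)=-q(x,y)$. For distinct leaves $x,y,z$, all terms of $q(x,y)+q(y,z)+q(z,x)$ cancel, except for three equal turns at the median vertex. Writing $q(g)=q(1,g)$, we get
\begin{equation}\label{defect}
q(g)+q(h)-q(gh)\in\begin{cases}\{\pm3e_1,\dots,\pm3e_N\}&\text{if }g,h,gh\ne1,\\ \{0\}&\text{otherwise.}\end{cases}
\end{equation}
The paths to $(s_is_0)^m$ and to $(s_i\inv s_0)^m$ make the same turns, except at the $m$ copies of $v_i$, where they make opposite turns. So the values of $q$ at these two elements differ by $\pm2me_i$. Consequently $\ell\circ q$ is unbounded for every nonzero linear functional $\ell$.

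Inside $\Phi\times\Zz^N$, put
\[ \Psi=\{(g,q(g)+3t):g\in\Phi,\ t\in\Zz^N\},\qquad F=\{(1,\pm3e_i):i\le N\}, \]
and $\Lambda=F\cup\{(g,q(g)):g\in\Phi\}$. By \eqref{defect}, $\Psi$ is a group, generated by the symmetric set $\Lambda$, and
\[ \Lambda^2=\Lambda\cup F\Lambda. \]
So $x\inv y\in\Lambda$ is a $(2N+1)$-approximate equivalence relation on $\Psi$. Again by \eqref{defect}, the map
\[ (g,q(g)+3t)\mapsto1_{g\ne1}+\textstyle\sum_it_i\pmod2 \]
is a homomorphism. Its kernel $\Psi^+$ meets $\Lambda$ only in the identity, so $\Lambda^2\cap\Psi^+\subset F\Lambda$.

\begin{thm}\label{sharp} \
\begin{enumerate}
\item For every $N\ge1$ there is a $(2N+1)$-approximate equivalence relation with a simply transitive group $\G$, all of whose models have dimension and rank $N$.
\item For all $0\le N\le n$ there is an example with $k(P)=2^{n-N}\max(1,2N)$, in which every model has dimension $n$ and the least rank of a model is $N$.
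\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $\Om=P=\G=\Psi$, and put $j=0$. For (2), the case $N=0$ is Example \ref{cube}. Otherwise put $j=n-N$, let $\Om=\Psi\times\Rr^j$ with the relation given by $\Lambda\times[-1,1]^j$, and take $P=\G=\Psi^+\times\Rr^j$. Then $k(P)\le2N\cdot2^j$.

In both cases, \eqref{defect} shows that $(g,q(g)+3t,w)\mapsto(t,w)$ is a coarse equivalence with $\Rr^N\times\Rr^j$. Taken as both $\varphi$ and $\alpha$, it defines a model of rank $N$.

The projection $\G\to\Phi$ is onto. Its kernel $Z$ is central, cobounded and generated by a bounded set. A locally bounded homomorphism $\chi:\G\to\Rr$ agrees on $Z$ with a linear function of the coordinates in $\Zz^N\times\Rr^j$. The difference factors through $\Phi$, which is generated by torsion elements, so the two agree on $\G$. Let $\ell$ be the $\Zz^N$-part of this linear function. Local boundedness of $\chi$ makes $\ell\circ q$ bounded, so $\ell=0$.

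Thus the locally bounded homomorphisms are just the linear functions on $\Rr^j$. By Lemma \ref{lower}, every model has dimension $N+j$ and rank at least $N$. In (2), the reverse inequality for $k(P)$ now follows from Theorem \ref{main}(1,2).
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item For even $k\ge6$, can a $k$-approximate equivalence relation require dimension $k/2$? By \eqref{star} this would force $n=N$. Theorem \ref{sharp}(2) achieves $k(P)=2N$, but uses one more ball to cover the part of the $2$-ball outside $P$.
\item Can Fubini be dropped from Theorem \ref{approx}? It is not needed when the symmetry comes from automorphisms, by Theorem \ref{main}(3).
\item Problem 5.13 of \cite{H} also proposes a finitary statement about partitions. We have proved only the structure theorem on complete types. A finitary version would seem to require control of how the model varies with the type.
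\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Au} J. Auslander, {\em Minimal flows and their extensions}, North-Holland, 1988.

\bibitem{BGT} E. Breuillard, B. Green, T. Tao, The structure of approximate groups, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem{CG} G. Carlsson, B. Goldfarb, On homological coherence of discrete groups, J. Algebra 276 (2004), 502--514.

\bibitem{Co} Y. Cornulier, Commability and focal locally compact groups, arXiv:1306.4194 (version incorporating the 2017 errata).

\bibitem{CH} Y. Cornulier, P. de la Harpe, {\em Metric geometry of locally compact groups}, EMS, 2016; arXiv:1403.3796.

\bibitem{El} R. Ellis, Locally compact transformation groups, Duke Math. J. 24 (1957), 119--125.

\bibitem{GMRSZ} B. Green, D. Matolcsi, I. Ruzsa, G. Shakan, D. Zhelezov, A weighted Pr\'ekopa--Leindler inequality and sumsets with quasicubes, arXiv:2003.04077.

\bibitem{H} E. Hrushovski, Approximate equivalence relations, arXiv, June 2024.

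\bibitem{H2} E. Hrushovski, Beyond the Lascar group, arXiv:2011.12009.

\bibitem{HKP} E. Hrushovski, K. Krupi\'nski, A. Pillay, Amenability, connected components, and definable actions, arXiv:1901.02859.

\bibitem{Iw} K. Iwasawa, On some types of topological groups, Ann. of Math. 50 (1949), 507--558.

\bibitem{JT} Y. Jing, C.-M. Tran, A nonabelian Brunn--Minkowski inequality II, arXiv:2608.15872.

\bibitem{JTZ} Y. Jing, C.-M. Tran, R. Zhang, A nonabelian Brunn--Minkowski inequality, Geom. Funct. Anal. 33 (2023), 1048--1100.

\bibitem{KP} K. Krupi\'nski, A. Pillay, Generalized locally compact models for approximate groups, Adv. Math. 502 (2026), 111154.

\bibitem{KPR} K. Krupi\'nski, A. Pillay, T. Rzepecki, Topological dynamics and the complexity of strong types, Israel J. Math. 228 (2018), 863--932.

\bibitem{Ma} S. Machado, The structure of approximate lattices in linear groups, arXiv:2306.09899.

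\bibitem{MZ} D. Montgomery, L. Zippin, {\em Topological transformation groups}, Interscience, 1955.

\bibitem{Ro} P. Rolli, Quasi-morphisms on free groups, preprint, 2009.

\bibitem{WY} T. S. Wu, Y. K. Yu, Compactness properties of topological groups, Michigan Math. J. 19 (1972), 299--313.

\end{thebibliography}

\end{document}
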